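\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{The law of the ASEP convoy and the joint scaling limit of all convoys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
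We compute the law of the size of a convoy in the ASEP speed process as an Askey--Wilson integral. For every $q\in[0,1)$ this law is within $O(1/n)$ of the TASEP law in total variation, and we find the sharp constant, uniformly in $q$ and in the speed. In particular, the folded normal limit conjectured by Tian holds. When $q$ depends on $n$, we identify the limit law in every regime. At the critical scale $1-q\sim\gamma/\sqrt n$ it is given by an exponential functional of Brownian motion. Finally, we prove that the whole speed process, and with it the family of all convoys, converges in the Skorokhod space $D(\R,C(\R))$. The limit is the stationary horizon for fixed $q$ and the KPZ horizon at the critical scale.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}
Start the multi-species asymmetric simple exclusion process (ASEP) with particle $j$ at site $j$, for every $j\in\Z$. Each particle then acquires an asymptotic speed \cite{AAV,ACG}. A single speed is uniformly distributed, and yet every particle shares its speed with infinitely many others \cite{AAV,Martin}. The classes of particles with a common speed are called \emph{convoys}.

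Tian \cite{Tian} studied how many of the particles $1,\dots,n$ belong to the convoy of particle $0$. He gave an exact formula for the mean, and showed that the mean grows like $\sqrt n$ with a constant that does not depend on the asymmetry $q$. For $q=0$ he proved a folded normal limit theorem, and he conjectured that it holds for every $q$. He also found that the mean undergoes a crossover when $1-q$ has order $n^{-1/2}$.

We prove this conjecture and strengthen it in three directions. First, we compute the entire law of the convoy size (Theorem \ref{thm.exact}), and use it to show that universality holds in total variation, with a sharp error term (Theorem \ref{thm.tv}). Second, we let $q$ depend on $n$ in an arbitrary way and determine all the limit laws (Theorem \ref{thm.regimes}). Third, we pass from one convoy to all of them, by proving a functional limit theorem for the speed process (Theorem \ref{thm.horizon}). For fixed $q>0$, this last statement was predicted in \cite{BSS} and recorded as an open problem in \cite{DH}.

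\subsection{Definitions and main results}
\begin{definition}
Let $q\in[0,1)$. In the multi-species ASEP, particle $j\in\Z$ starts at site $j$. Two neighbouring particles exchange places at rate $1$ if the smaller label is on the left, and at rate $q$ otherwise. Let $X_j(t)$ be the position of particle $j$. By \cite{ACG}, the limits
\[
U_j=\lim_{t\to\infty}\frac{X_j(t)}{(1-q)t}
\]
exist almost surely and are uniform on $[-1,1]$. They form the ASEP speed process. The convoy of particle $0$, truncated at $n$, is
\[
\C_0^n=\C_0^{n,(q)}=\{1\le j\le n: U_j=U_0\}.
\]
\end{definition}

For $u\in(-1,1)$ we write $\Pp_u,\E_u$ for conditioning on $U_0=u$, in the version provided by Proposition \ref{prop.palm}. Throughout,
\[
x=\frac{1-u}{2},\qquad c=x(1-x)=\frac{1-u^2}{4},\qquad \psi(z)=\frac{z}{(1-z)^2},\qquad \kappa=\kappa(q)=\sum_{j\ge1}\psi(q^j).
\]
The arithmetic--geometric mean inequality gives $1-q^j\ge(1-q)jq^{(j-1)/2}$. Therefore
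\begin{equation}\label{kappa}
\frac{q}{(1-q)^2}\le\kappa(q)\le\frac{\pi^2}{6}\,\frac{q}{(1-q)^2}.
\end{equation}

Our first result is the exact law.

\begin{theorem}\label{thm.exact}
For $n\ge0$, $q\in[0,1)$ and $|z|<1$,
\begin{equation}\label{exact}
\E_u\big[z^{\#\C_0^n}\big]=\frac1{2\pi}\int_0^\pi(1-cv)^n\,\frac{(4-v)(1-z)}{(1-z)^2+vz}\,\Pi(z,v)\,d\theta,
\end{equation}
where $v=2-2\cos\theta$ and
\[
\Pi(z,v)=\prod_{j\ge1}\frac{1+v(4-v)\psi(q^j)}{\big(1+v\psi(q^j)\big)^2\big(1+v\psi(zq^j)\big)}.
\]
\end{theorem}

The parameter $q$ enters only through $\Pi$, and $\Pi(z,0)=1$. This leads to the following sharp form of universality. We write $\dtv$ for the total variation distance between laws under $\Pp_u$.

\begin{theorem}\label{thm.tv}
There is an absolute constant $C$ such that, for all $n\ge1$, $q\in[0,1)$ and $u\in(-1,1)$,
\begin{equation}\label{tvbound}
\dtv\big(\#\C_0^{n,(q)},\#\C_0^{n,(0)}\big)\le\frac{C\kappa(q)}{cn}.
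\end{equation}
If $n$, $q>0$ and $u$ vary in any way such that $cn(1-q)^2\to\infty$, then
\begin{equation}\label{tvsharp}
\dtv\big(\#\C_0^{n,(q)},\#\C_0^{n,(0)}\big)\sim\frac{\kappa(q)}{\sqrt{2\pi e}\;cn}.
\end{equation}
\end{theorem}

Next we let $q$ depend on $n$. Let $B$ be a Brownian motion with $\E B(t)^2=2ct$, and let $\mathcal E$ be an independent exponential variable of mean one. Define
\[
\Ll^\gamma(t)=\frac1\gamma\log\Big(1+c\gamma^2\mathcal E\int_0^te^{\gamma B(s)}ds\Big)\quad(0<\gamma<\infty),\qquad \Ll^\infty(t)=\max_{0\le s\le t}B(s).
\]

\begin{theorem}\label{thm.regimes}
Let $u_n\to u\in(-1,1)$, and let $q_n\in[0,1)$ satisfy $\gamma_n:=(1-q_n)\sqrt n\to\gamma\in[0,\infty]$. The following hold under $\Pp_{u_n}$ with $q=q_n$.
\begin{enumerate}
\item[(a)] If $\gamma>0$, then $\big(n^{-1/2}\#\C_0^{\lfloor nt\rfloor}\big)_{t\ge0}\Rightarrow\Ll^\gamma$ in $D([0,\infty),\R)$. All moments of $n^{-1/2}\#\C_0^n$ converge to those of $\Ll^\gamma(1)$.
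\item[(b)] Let $Z\sim\mathcal N(0,2c)$. Then $\Ll^\infty(1)\overset d=|Z|$. For $0<\gamma<\infty$ and $y>0$,
\[
\Pp\big(\Ll^\gamma(1)>y\big)=\E\bigg[\frac{|\sinh(\gamma Z/2)|}{\sqrt{\cosh^2(\gamma Z/2)-e^{\gamma y}}}\,;\ \cosh^2\frac{\gamma Z}2>e^{\gamma y}\bigg],
\]
and $\E\Ll^\gamma(1)=\E[Z\tanh(\gamma Z/2)]$.
\item[(c)] Let $\gamma=0$ and put $\tau_n=c(1-q_n)n$. If $\tau_n\to\infty$, then $\#\C_0^n/\tau_n\Rightarrow\mathcal E$. If $\tau_n\to\tau<\infty$, then $\#\C_0^n$ converges in law to a geometric variable on $\{0,1,\dots\}$ with mean $\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case of constant $q_n$ contains \cite[Conjecture 1.11]{Tian}. By passing to subsequences, one sees that the folded normal limit holds if and only if $(1-q_n)\sqrt n\to\infty$. Part (b) gives an elementary expression for the limiting critical mean, which \cite[Theorem 1.12]{Tian} describes through confluent hypergeometric functions. Part (c) shows that $\C_0^n$ is empty with high probability only when $1-q_n=o(1/n)$.
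\end{remark}

To describe all convoys at once, fix $u\in(-1,1)$ and drop the conditioning. For $\xi\in\R$, let $H^n_\xi\in C(\R)$ vanish at $0$, be linear between consecutive points of $n^{-1}\Z$, and satisfy
\[
H^n_\xi\Big(\frac in\Big)-H^n_\xi\Big(\frac{i-1}n\Big)=\frac1{\sqrt n}\Big(\one\Big\{U_i\le u+\frac{2\xi}{\sqrt n}\Big\}-\frac{1+u}2\Big),\qquad i\in\Z.
\]
We give $C(\R)$ the topology of locally uniform convergence. Then $\xi\mapsto H^n_\xi$ belongs to the Skorokhod space $D(\R,C(\R))$, which carries the usual $J_1$ topology. Its jumps are exactly the rescaled counting functions of the convoys.

For a continuous function $f$ and $-\infty\le\sigma<t$, put
\[
A_\gamma(f;\sigma,t)=\frac1\gamma\log\int_\sigma^te^{\gamma f(s)}ds\quad(0<\gamma<\infty),\qquad A_\infty(f;\sigma,t)=\sup_{\sigma<s\le t}f(s),
\]
and set
\[
\Phi_\gamma(f,g)(t)=f(t)+A_\gamma(g-f;-\infty,t)-A_\gamma(g-f;-\infty,0).
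\]

\begin{definition}[\cite{Busani,SS,GRSS}]\label{def.horizon}
For $\gamma\in(0,\infty]$, the horizon $G^\gamma$ is the random element of $D(\R,C(\R))$ with the following finite-dimensional laws. Each $G^\gamma_\xi$ is a two-sided Brownian motion with variance $c$ per unit time and drift $\xi$. For $\xi_1<\dots<\xi_k$,
\[
(G^\gamma_{\xi_1},\dots,G^\gamma_{\xi_k})\overset d=\big(Y,\Phi_\gamma(Y,G^\gamma_{\xi_2}),\dots,\Phi_\gamma(Y,G^\gamma_{\xi_k})\big),
\]
where $Y$ is a copy of $G^\gamma_{\xi_1}$ independent of $G^\gamma$. For $\gamma=0$ we set $G^0_\xi(t)=Y(t)+\xi t$, where $Y$ is a driftless two-sided Brownian motion with variance $c$ per unit time.
\end{definition}

Up to a linear change of $\xi$ and $t$, the process $G^\infty$ is the stationary horizon. For $0<\gamma<\infty$, the process $G^\gamma_\xi(t)$ is the KPZ horizon $F_\gamma^{\xi/c}(ct)$ of \cite{GRSS}.

\begin{theorem}\label{thm.horizon}
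Let $q=q_n\in[0,1)$ satisfy $(1-q_n)\sqrt n\to\gamma\in[0,\infty]$. Then $H^n\Rightarrow G^\gamma$ in $D(\R,C(\R))$. In particular, for every fixed $q\in[0,1)$, the ASEP speed process converges to the stationary horizon in this space.
\end{theorem}

\begin{corollary}\label{cor.all}
\begin{enumerate}
\item[(a)] In Theorem \ref{thm.horizon}, let $\gamma>0$ and fix $a<b$. Consider the convoys with speeds in $(u+2a/\sqrt n,\,u+2b/\sqrt n]$. Take their sizes within $\{1,\dots,n\}$, divide by $\sqrt n$, and arrange them in decreasing order. This sequence converges in law in $\ell^1$ to the ranked jumps of $\xi\mapsto G^\gamma_\xi(1)$ on $(a,b]$. Almost surely, these jumps add up to $G^\gamma_b(1)-G^\gamma_a(1)$.
\item[(b)] The law of $G^\gamma$ on $D(\R,C(\R))$ is weakly continuous in $\gamma\in[0,\infty]$.
\end{enumerate}
\end{corollary}

\subsection{Related work}
The TASEP speed process and its convoys were introduced by Amir, Angel and Valk\'o \cite{AAV}. The ASEP speed process was constructed by Aggarwal, Corwin and Ghosal \cite{ACG}. Our starting point is Martin's queueing description of the multi-species stationary measures and of the convoy \cite{Martin}.

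The closest earlier work is \cite{Tian}. From it we take the comparison of the queue with a free random walk. We also take the idea of applying the transition operator to the functions $k\mapsto q^{jk}$, which is used there to compute the mean. The continuous big $q$-Hermite polynomials of \cite{Tian} correspond to the case $z=1$ of the operator in Section \ref{sec.exact}. Askey--Wilson integrals are a classical tool for the open ASEP \cite{USW}, including its two-species version \cite{CW}. Schmid and Yang \cite{SY} recently used an Askey--Wilson decomposition to carry total variation approximations over from the open TASEP to the open ASEP. Theorem \ref{thm.tv} is in a similar spirit.

The stationary horizon was found by Busani \cite{Busani} and by Sepp\"al\"ainen and Sorensen \cite{SS}. Busani, Sepp\"al\"ainen and Sorensen \cite{BSS} proved Theorem \ref{thm.horizon} for $q=0$ and deduced a joint limit theorem for TASEP convoys. They conjectured the same convergence for general exclusion processes \cite[Section 2.4]{BSS}. We settle the nearest-neighbour case and do not treat other jump kernels. For fixed $q>0$, finite-dimensional convergence was obtained by Aggarwal, Corwin and Hegde \cite[Corollary 2.14]{ACH} from convergence to the directed landscape. Convergence in $D(\R,C(\R))$ is listed as open by Drillick and Haunschmid-Sibitz \cite{DH}. As in \cite{BSS}, we obtain the finite-dimensional limits from queues. Our tightness argument is different: it rests on a comparison of expected convoy sizes (Lemma \ref{lem.pair}).

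The map $\Phi_\gamma$ comes from the generalized Brownian queue of O'Connell and Yor \cite{OY}. The KPZ horizon was constructed by Groathouse, Rassoul-Agha, Sepp\"al\"ainen and Sorensen \cite{GRSS}. Their Theorem 1.2 describes its increments by a formula analogous to that of $\Ll^\gamma$. They proved finite-dimensional convergence of $G^\gamma$ as $\gamma\to0$ and $\gamma\to\infty$, and left tightness in $D(\R,C(\R))$ to future work. Corollary \ref{cor.all}(b) supplies it.

Section \ref{sec.martin} recalls Martin's construction. Section \ref{sec.prop} collects estimates for the queue, including a short proof of Tian's conjecture. Section \ref{sec.tv} derives Theorem \ref{thm.tv} from the exact formula. Theorem \ref{thm.regimes} is proved in Section \ref{sec.weak}, and Theorem \ref{thm.horizon} in Section \ref{sec.joint}. The exact formula is proved in Section \ref{sec.exact}, which relies only on Section \ref{sec.martin}.

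\section{Martin's construction}\label{sec.martin}
We write $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$, and $(a_1,\dots,a_r;q)_k$ for a product of such symbols. By convention $0^0=1$.

Fix $0<\lambda\le\mu<1$. Take independent arrivals $a_i\sim\mathrm{Ber}(\lambda)$, services $s_i\sim\mathrm{Ber}(\mu)$, and variables $R_i$ uniform on $(0,1)$. Put $b_i=s_i(1-a_i)$. The unused services $\omega_i$, the departures $d_i$ and the queue lengths $Q_i$ are given by
\begin{equation}\label{queue}
\omega_i=b_i\one\{R_i\le q^{Q_{i-1}}\},\qquad d_i=s_i-\omega_i,\qquad Q_i=Q_{i-1}+a_i-d_i.
\end{equation}
We call this the $(\lambda,\mu)$-queue. From state $k$, the chain $Q$ moves up with probability $\lambda(1-\mu)$ and down with probability $\mu(1-\lambda)(1-q^k)$. Let
\[
\alpha=\frac{\lambda(1-\mu)}{\mu(1-\lambda)},\qquad \pi^\alpha(k)=(\alpha q;q)_\infty\frac{(\alpha q)^k}{(q;q)_k},\quad k\ge0.
\]
If $\lambda<\mu$, the stationary law of $Q$ is $\eta(k)\propto\alpha^k/(q;q)_k$. Hence, in the stationary queue, $\pi^\alpha$ is the law of $Q_0$ given $\omega_0=1$. Euler's identity gives
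\begin{equation}\label{euler}
\sum_{k\ge0}\pi^\alpha(k)z^k=\prod_{j\ge1}\frac{1-\alpha q^j}{1-\alpha q^jz}.
\end{equation}
So $\pi^\alpha$ is the law of a sum of independent geometric variables with ratios $\alpha q^j$, $j\ge 1$. For $\pi:=\pi^1$ we obtain
\begin{equation}\label{qmoments}
\sum_{k\ge0}\pi(k)q^{jk}=(q;q)_j,\qquad j\ge0.
\end{equation}

Put $W_i=(1-U_i)/2$ and $\chi^\lambda=(\one\{W_i<\lambda\})_{i\in\Z}$. The monotone projections of $W$ onto finitely many classes are the translation-ergodic stationary measures of the multi-species ASEP, in the orientation used by Martin. See \cite{AAV,ACG} and \cite[Section 2]{Tian}. In particular, $W$ is translation invariant and $\chi^\lambda$ is an i.i.d.\ $\mathrm{Ber}(\lambda)$ sequence.

\begin{theorem}[{\cite[Section 3]{Martin}}]\label{thm.martin}
Let $1>\lambda_1>\dots>\lambda_k>0$. There are jointly defined sequences $s$, $a^2,\dots,a^k$ and $d^2,\dots,d^k$ with the following properties.
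\begin{enumerate}
\item[(i)] $(a^2,\dots,a^k)\overset d=(\chi^{\lambda_2},\dots,\chi^{\lambda_k})$, and $s$ is an independent i.i.d.\ $\mathrm{Ber}(\lambda_1)$ sequence.
\item[(ii)] For each $j$, the triple $(a^j,s,d^j)$ has the law of the arrivals, services and departures of the stationary $(\lambda_j,\lambda_1)$-queue.
\item[(iii)] $(s,d^2,\dots,d^k)\overset d=(\chi^{\lambda_1},\dots,\chi^{\lambda_k})$.
\end{enumerate}
\end{theorem}

Martin formulates this with one queue and several classes of customers, to whom each service is offered in order of priority. The customers above any given priority level are not affected by the others, and together they obey \eqref{queue}. This is property (ii).

\begin{proposition}[{\cite[Section 6]{Martin}, \cite[Theorem 2.5]{Tian}}]\label{prop.palm}
\begin{enumerate}
\item[(a)] Let $I=[\lambda,\mu)$ with $0<\lambda<\mu<1$. Given $W_0\in I$, the set $\{i\ge1:W_i\in I\}$ has the law of $\{i\ge1:\omega_i=1\}$ in the $(\lambda,\mu)$-queue started from $Q_0\sim\pi^\alpha$.
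\item[(b)] Under $\Pp_u$, the set $\{i\ge1:U_i=U_0\}$ has the law of $\{i\ge1:\omega_i=1\}$ in the $(x,x)$-queue started from $Q_0\sim\pi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows from the case $k=2$ of Theorem \ref{thm.martin}. For (b), let $I_m$ be the dyadic interval of length $2^{-m}$ that contains $W_0$, and let $J$ be a finite set of positive integers. The events $\{W_j\in I_m\text{ for all }j\in J\}$ decrease to $\{W_j=W_0\text{ for all }j\in J\}$, while the $\sigma$-fields $\sigma(I_m)$ increase to $\sigma(W_0)$. So the conditional probabilities converge almost surely. The queue probabilities in (a) are continuous in $(\lambda,\mu)$ up to the diagonal, which identifies the limit.
\end{proof}

\section{Properties of the queue and first applications}\label{sec.prop}
\subsection{Comparison with a free random walk}
For $n\ge0$, set
\[
S_n=\sum_{i=1}^n(s_i-a_i),\qquad M_n=\max_{0\le i\le n}S_i,\qquad N_n=\sum_{i=1}^n\omega_i.
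\]
Summing \eqref{queue} gives
\begin{equation}\label{balance}
Q_n=Q_0-S_n+N_n.
\end{equation}
By Proposition \ref{prop.palm}, $\#\C_0^n$ is represented by $N_n$ when $\lambda=\mu=x$ and $Q_0\sim\pi$. In that case $S$ is a symmetric walk with step variance $2c$.

Let $\Gamma_i=\max\{k\ge0:R_i\le q^k\}$, so that $\Pp(\Gamma_i\ge k)=q^k$.

\begin{lemma}\label{lem.path}
For any $Q_0$,
\[
(M_n-Q_0)^+\le N_n\le(M_n-Q_0)^++\max_{1\le i\le n}\Gamma_i.
\]
\end{lemma}
\begin{proof}
For $i\le n$, \eqref{balance} gives $N_n\ge N_i\ge S_i-Q_0$. This is the lower bound. If $N_n>0$, let $i\le n$ be the last time with $\omega_i=1$. Then $Q_i=Q_{i-1}\le\Gamma_i$, so $N_n=N_i=S_i-Q_0+Q_i\le M_n-Q_0+\Gamma_i$.
\end{proof}

\begin{corollary}[Tian's conjecture]
For fixed $q\in[0,1)$, under $\Pp_u$ we have $n^{-1/2}\#\C_0^n\Rightarrow|\mathcal N(0,2c)|$.
\end{corollary}
\begin{proof}
The maximum of $\Gamma_1,\dots,\Gamma_n$ is $O(\log n)$ in probability, and the law of $Q_0$ does not depend on $n$. Hence $(N_n-M_n)/\sqrt n\to0$ in probability. Now apply Donsker's theorem and the reflection principle.
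\end{proof}

When $q$ is close to $1$, we use the following estimate in place of Lemma \ref{lem.path}.

\begin{lemma}\label{lem.mart}
Let $q>0$ and $\mathcal H=\sigma(Q_0,a,s)$, where $(R_i)_{i\ge1}$ is independent of $\mathcal H$. Put
\[
m_n=1+(q^{-1}-1)\,q^{Q_0}\sum_{i=1}^nb_i\,q^{-S_{i-1}}.
\]
Then $\E[q^{-N_n}\mid\mathcal H]=m_n$ and $\operatorname{Var}(q^{-N_n}\mid\mathcal H)\le(q^{-1}-1)m_n^2$.
\end{lemma}
\begin{proof}
We have $q^{-N_i}-q^{-N_{i-1}}=(q^{-1}-1)q^{-N_{i-1}}\omega_i$. Given $\mathcal H$ and $R_1,\dots,R_{i-1}$, the variable $\omega_i$ is Bernoulli with parameter $b_iq^{Q_{i-1}}$. By \eqref{balance}, $q^{-N_{i-1}}q^{Q_{i-1}}=q^{Q_0-S_{i-1}}$. So the increment has conditional mean $m_i-m_{i-1}$ and conditional second moment $(q^{-1}-1)q^{-N_{i-1}}(m_i-m_{i-1})$. Thus, given $\mathcal H$, the process $q^{-N_i}-m_i$ is a centred martingale. Its variance at time $n$ is at most
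\[
(q^{-1}-1)\sum_{i=1}^nm_{i-1}(m_i-m_{i-1})\le(q^{-1}-1)m_n^2.\qedhere
\]
\end{proof}

\subsection{Particles with nearby speeds}
Let $K_\ell(I)=\#\{1\le i\le\ell:W_i\in I\}$. The next lemma says that two different large convoys rarely have almost the same speed.

\begin{lemma}\label{lem.pair}
Let $I=[\lambda,\mu)$ with $0<\lambda<\mu<1$, and split $I$ into two half-open intervals $I_1$ and $I_2$. Then
\begin{align}
\E\big[K_\ell(I_1)K_\ell(I_2)\big]&\le|I|^2\Big(\frac{\ell^2}2+\frac{\ell\kappa}{\mu(1-\lambda)}\Big),\label{pair}\\
\operatorname{Var}K_\ell(I)&\le\ell|I|\big(1+(1-q)\ell\big).\label{var}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathsf n_k(I)=\E[K_k(I)\mid W_0\in I]$. By translation invariance,
\begin{equation}\label{second}
\E K_\ell(I)^2=\ell|I|+2|I|\sum_{k=0}^{\ell-1}\mathsf n_k(I).
\end{equation}
Write $Q^I$ for the queue in Proposition \ref{prop.palm}(a), and $\alpha_I$ for its parameter. By \eqref{balance},
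\[
\mathsf n_k(I)=k|I|+\E Q^I_k-\E Q_0^I.
\]

Let $J\subset I$ be a half-open subinterval. Then $\alpha_I\le\alpha_J<1$, so by \eqref{euler} we may couple the initial states with $Q_0^I\le Q_0^J$. We also couple the inputs so that $a^I_i\le a^J_i$ and $s^I_i\ge s^J_i$, with the same $R_i$. The update \eqref{queue} is nondecreasing in $Q_{i-1}$ and in $a_i-s_i$. Hence $Q^I_k\le Q^J_k$ for all $k$. Next, the mean of $\pi^\alpha$ is $\sum_{j\ge1}\alpha q^j/(1-\alpha q^j)$, and its derivative in $\alpha\in[0,1]$ is at most $\kappa$. Since $1-\alpha_I=|I|/(\mu(1-\lambda))$, we obtain
\begin{equation}\label{compare}
\mathsf n_k(I)-\mathsf n_k(J)\le k|I|+\E Q^J_0-\E Q^I_0\le|I|\Big(k+\frac{\kappa}{\mu(1-\lambda)}\Big).
\end{equation}
Apply \eqref{second} to $I$, $I_1$ and $I_2$, and subtract. This gives
\[
\E\big[K_\ell(I_1)K_\ell(I_2)\big]=\sum_{k=0}^{\ell-1}\sum_{r=1}^2|I_r|\big(\mathsf n_k(I)-\mathsf n_k(I_r)\big).
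\]
Now \eqref{pair} follows from \eqref{compare}.

For \eqref{var}, let $f(k)=q^k$ and let $P$ be the transition operator of $Q^I$. The initial law $\pi^\alpha$ is proportional to $f\eta$, and $P$ is a contraction of $L^2(\eta)$. Therefore
\[
\E q^{Q^I_j}=\frac{\langle f,P^jf\rangle_\eta}{\langle f,1\rangle_\eta}\le\frac{\langle f,f\rangle_\eta}{\langle f,1\rangle_\eta}=\E q^{Q_0^I}=1-\alpha q.
\]
It follows that $\mathsf n_k(I)\le k\mu(1-\lambda)(1-\alpha q)\le k(|I|+1-q)$. Insert this into \eqref{second}.
\end{proof}

\section{Sharp comparison of the ASEP and TASEP convoys}\label{sec.tv}
We prove Theorem \ref{thm.tv}, assuming Theorem \ref{thm.exact}. In this section $C$ denotes absolute constants, and
\[
v=2-2\cos\theta,\qquad\varphi=1-cv\in[0,1],\qquad L=\max(1,\sqrt{cn}).
\]

\subsection{Fourier estimates}
For an even $2\pi$-periodic $C^1$ function $F$, put $\widehat F(l)=\frac1\pi\int_0^\pi F(\theta)\cos l\theta\,d\theta$. Define
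\[
\T F(m)=\big(\widehat F(m)+\widehat F(m+1)\big)\one\{m\ge0\},\qquad m\in\Z.
\]
For a power series $F=\sum_{k\ge0}F_k(\theta)z^k$, set $\T F(m)=\sum_k\T F_k(m-k)$. We have
\[
\frac{(4-v)(1-z)}{(1-z)^2+vz}=2\sum_{m\ge0}\big(\cos m\theta+\cos(m+1)\theta\big)z^m.
\]
So Theorem \ref{thm.exact} says that the law of $\#\C_0^{n,(q)}$ is $\T(\varphi^n\Pi)$. Since $\Pi=1$ when $q=0$,
\begin{equation}\label{tvT}
2\,\dtv\big(\#\C_0^{n,(q)},\#\C_0^{n,(0)}\big)=\big\|\T\big(\varphi^n(\Pi-1)\big)\big\|_{\ell^1}.
\end{equation}
For scalar $F$, apply the Cauchy--Schwarz inequality with weights $1+l^2/L^2$ and then Parseval's identity. This gives Carlson's inequality in the form
\begin{equation}\label{carlson}
\|\T F\|_{\ell^1}\le\sum_{l\in\Z}|\widehat F(l)|\le C\big(L^{1/2}\|F\|_2+L^{-1/2}\|F'\|_2\big).
\end{equation}

For power series in $z$, write $f\ll g$ if $|f_k|\le g_k$ for every $k$. Let
\[
\bar\Lambda(z)=6\kappa+\sum_{j\ge1}\psi(zq^j),\qquad r(z)=\sum_{k\ge0}r_kz^k=2\kappa-\sum_{j\ge1}\psi(zq^j).
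\]
Then $\bar\Lambda(1)=7\kappa$, and
\begin{equation}\label{rk}
\sum_kr_k=\kappa,\qquad\sum_k|r_k|=3\kappa,\qquad\sum_kk|r_k|=\sum_{j\ge1}\frac{q^j(1+q^j)}{(1-q^j)^3}\le\frac{2\kappa}{1-q}.
\end{equation}

\begin{lemma}\label{lem.major}
We have $\Pi(z,0)=1$ and $\partial_v\Pi(z,0)=r(z)$. For $v\in[0,4]$,
\[
\partial_v\Pi\ll\bar\Lambda e^{v\bar\Lambda},\qquad\partial_v^2\Pi\ll2(\kappa+\bar\Lambda^2)e^{v\bar\Lambda}.
\]
\end{lemma}
\begin{proof}
Write $\psi_j=\psi(q^j)$ and
\[
g_j=\frac{\psi(zq^j)}{1+v\psi(zq^j)}=\sum_{k\ge1}\frac{\sin k\theta}{\sin\theta}(zq^j)^k.
\]
Then $g_j\ll\psi(zq^j)$ and $\partial_vg_j=-g_j^2$. The logarithmic derivative of $\Pi$ in $v$ is
\[
\Lambda=\sum_{j\ge1}\Big(\frac{(4-2v)\psi_j}{1+v(4-v)\psi_j}-\frac{2\psi_j}{1+v\psi_j}-g_j\Big).
\]
Thus $\Lambda(z,0)=r(z)$ and $\Lambda\ll\bar\Lambda$. Differentiating once more gives
\[
\partial_v\Lambda\ll2\kappa+18\kappa^2+\sum_j\psi(zq^j)^2\ll2\kappa+\bar\Lambda^2.
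\]
Hence $\Pi=\exp\int_0^v\Lambda\ll e^{v\bar\Lambda}$. Finally, use $\partial_v\Pi=\Lambda\Pi$ and $\partial_v^2\Pi=(\Lambda^2+\partial_v\Lambda)\Pi$.
\end{proof}

\begin{lemma}\label{lem.fourier}
Assume $L^2\ge28\kappa$, and let $p\in\{1,2\}$. Let $E(z,v)$ be a power series in $z$ whose coefficients are $C^1$ on $[0,4]$. Suppose that, for a series $P(z)$ with nonnegative coefficients,
\[
E\ll v^pPe^{v\bar\Lambda},\qquad\partial_vE\ll2v^{p-1}Pe^{v\bar\Lambda}.
\]
Then $\|\T(\varphi^nE)\|_{\ell^1}\le CP(1)L^{-2p}$.
\end{lemma}
\begin{proof}
Since $e^{-y}y^k/k!\le1$ for $y\ge0$, we have
\[
e^{-L^2v/2}e^{v\bar\Lambda}\ll\Omega:=\sum_{k\ge0}(2\bar\Lambda/L^2)^k,\qquad\Omega(1)\le2.
\]
Also $\varphi^{n-1}\le Ce^{-L^2v}$, $cn\le L^2$, and $|dv/d\theta|\le2\sqrt v$. Let $F_k$ and $w_k$ be the coefficients of $z^k$ in $\varphi^nE$ and $P\Omega$, respectively. Then
\[
|F_k|\le Cw_kv^pe^{-L^2v/2},\qquad|F_k'|\le Cw_k\sqrt v\,(L^2v^p+v^{p-1})e^{-L^2v/2}.
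\]
On $[-\pi,\pi]$ we have $4\theta^2/\pi^2\le v\le\theta^2$. So $\|F_k\|_2\le Cw_kL^{-2p-1/2}$ and $\|F_k'\|_2\le Cw_kL^{-2p+1/2}$. Apply \eqref{carlson} and sum over $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.tv}}
If $L^2<28\kappa$, then \eqref{tvbound} is trivial. Otherwise, Lemma \ref{lem.major} shows that Lemma \ref{lem.fourier} applies to $E=\Pi-1$ with $p=1$ and $P=\bar\Lambda$. Together with \eqref{tvT}, this proves \eqref{tvbound}.

Now suppose that $cn(1-q)^2\to\infty$. Then $L=\sqrt{cn}$ eventually, $(1-q)L\to\infty$, and $\kappa/L^2\to0$ by \eqref{kappa}. Apply Lemma \ref{lem.fourier} to $E=\Pi-1-vr$ with $p=2$ and $P=\kappa+\bar\Lambda^2$. The resulting bound is $C\kappa(1+\kappa)L^{-4}=o(\kappa/L^2)$. Therefore
\begin{equation}\label{mainterm}
2\,\dtv=\Big\|\sum_kr_kD(\cdot-k)\Big\|_{\ell^1}+o(\kappa/L^2),\qquad D:=\T(\varphi^nv).
\end{equation}

Put $D_L(y)=L^3D(\lfloor Ly\rfloor)$ for $y\in\R$. Substitute $\theta=t/L$ in the integral defining $D$. This shows that $D_L$ is uniformly bounded and, by dominated convergence, that for $y\ge0$,
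\[
D_L(y)\to\frac2\pi\int_0^\infty t^2e^{-t^2}\cos(yt)\,dt=-f''(y),\qquad f(y):=\frac{e^{-y^2/4}}{\sqrt\pi}.
\]
For $F=\varphi^nv$ we have $\|F'\|_2\le CL^{-3/2}$, as in the proof of Lemma \ref{lem.fourier}. The Cauchy--Schwarz inequality then gives $\sum_{|l|>KL}|\widehat F(l)|\le CK^{-1/2}L^{-2}$ for $K\ge1$. Hence $D_L\to-f''\one_{[0,\infty)}$ in $L^1(\R)$.

By \eqref{rk}, for every $\delta>0$,
\[
\sum_{k>\delta L}|r_k|\le\frac{2\kappa}{\delta(1-q)L}=o(\kappa).
\]
Translations are continuous in $L^1(\R)$, and $\sum_k r_k=\kappa$, $\sum_k|r_k|=3\kappa$. It follows that $\kappa^{-1}\sum_kr_kD_L(\cdot-k/L)$ has the same limit in $L^1(\R)$ as $D_L$. So \eqref{mainterm} gives
\[
\frac{2L^2}\kappa\,\dtv\to\int_0^\infty|f''(y)|\,dy=2|f'(\sqrt2)|=\sqrt{\frac2{\pi e}}.
\]
This is \eqref{tvsharp}.\qed

\section{Weakly asymmetric limits of the convoy}\label{sec.weak}
In Sections \ref{sec.weak} and \ref{sec.joint} it suffices to prove convergence along a subsequence of any given subsequence. We therefore assume that either $\sup_nq_n<1$ or $q_n\to1$.

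\subsection{An approximation valid for any initial queue}
Set $\Psi_\gamma(y)=\gamma^{-1}\log(1+e^{\gamma y})$ and $\Psi_\infty(y)=y^+$. These functions are $1$-Lipschitz. Differentiating in $1/\gamma$ shows that
\begin{equation}\label{psi}
\sup_y|\Psi_\gamma(y)-\Psi_{\gamma'}(y)|\le\Big|\frac1\gamma-\frac1{\gamma'}\Big|\log2.
\end{equation}
Let $B_n$ be the linear interpolation of $i/n\mapsto S_i/\sqrt n$.

\begin{lemma}\label{lem.local}
Suppose that $\gamma_n\to\gamma\in(0,\infty]$, that $\lambda_n,\mu_n\to x$, and that $\sqrt n(\mu_n-\lambda_n)$ has a finite limit. Start the $(\lambda_n,\mu_n)$-queue from any $Q_0$ that is independent of the subsequent inputs. Define
\[
\rho_n=\begin{cases}-Q_0/\sqrt n,&\text{if }\sup_nq_n<1,\\[2pt] \tilde\gamma_n^{-1}\log\big(cn(q_n^{-1}-1)q_n^{Q_0}\big),&\text{if }q_n\to1,\end{cases}
\]
where $\tilde\gamma_n=-\sqrt n\log q_n$. Then, for each $t>0$,
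\[
n^{-1/2}N_{\lfloor nt\rfloor}-\Psi_\gamma\big(\rho_n+A_\gamma(B_n;0,t)\big)\to0\quad\text{in probability}.
\]
\end{lemma}
\begin{proof}
In the first case $\gamma=\infty$, and the claim follows from Lemma \ref{lem.path}.

Suppose that $q_n\to1$. Then $\tilde\gamma_n\to\gamma$. By Lemma \ref{lem.mart}, $q_n^{-N_{\lfloor nt\rfloor}}/m_{\lfloor nt\rfloor}\to1$ in probability. Taking logarithms gives
\[
n^{-1/2}N_{\lfloor nt\rfloor}-\tilde\gamma_n^{-1}\log m_{\lfloor nt\rfloor}\to0\quad\text{in probability}.
\]
Let $\nu_n=(cn)^{-1}\sum_{i=1}^{\lfloor nt\rfloor}b_i\delta_{(i-1)/n}$. The definition of $m_{\lfloor nt\rfloor}$ can be rewritten as
\[
\tilde\gamma_n^{-1}\log m_{\lfloor nt\rfloor}=\Psi_{\tilde\gamma_n}(\rho_n+\tilde A_n),\qquad\tilde A_n=\tilde\gamma_n^{-1}\log\int e^{\tilde\gamma_nB_n}\,d\nu_n.
\]
By Donsker's theorem and the law of large numbers, $(B_n,\nu_n)$ converges in law to a Brownian motion with drift and Lebesgue measure on $[0,t]$. On a Skorokhod representation, both $\tilde A_n$ and $A_\gamma(B_n;0,t)$ converge almost surely to $A_\gamma(\lim B_n;0,t)$. When $\gamma=\infty$ this is Laplace's method, which applies because every open subinterval of $[0,t]$ has $\nu_n$-mass eventually bounded away from zero. Hence $\tilde A_n-A_\gamma(B_n;0,t)\to0$ in probability. We conclude by \eqref{psi} and the Lipschitz property.
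\end{proof}

\subsection{Proof of Theorem \ref{thm.regimes}}
We use the queue of Proposition \ref{prop.palm}(b), with $x_n=(1-u_n)/2$ and $c_n=x_n(1-x_n)\to c$. Then $B_n\Rightarrow B$, and $Q_0$ is independent of $B_n$. If $q_n\to1$, then $(q_n;q_n)_j/(1-q_n)^j\to j!$. So \eqref{qmoments} and the method of moments give
\begin{equation}\label{expo}
q_n^{Q_0}/(1-q_n)\Rightarrow\mathcal E.
\end{equation}

\emph{Part (a).} If $\sup_n q_n<1$, then $Q_0$ is tight and $\rho_n\to0$ in probability. If $q_n\to1$, then
\[
\rho_n=\frac1{\tilde\gamma_n}\log\Big(\frac{c\gamma_n^2}{q_n}\cdot\frac{q_n^{Q_0}}{1-q_n}\Big).
\]
By \eqref{expo}, this converges in law to $\gamma^{-1}\log(c\gamma^2\mathcal E)$ when $\gamma<\infty$, and to $0$ when $\gamma=\infty$. Lemma \ref{lem.local} now gives finite-dimensional convergence to $\Ll^\gamma$. The processes are nondecreasing and the limit is continuous, so the convergence holds in $D([0,\infty),\R)$; see \cite[Theorem VI.3.37]{JS}.

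For the moments, note that $M_n/\sqrt n$ is bounded in every $L^p$. If $q_n\le1/2$, Lemma \ref{lem.path} shows that the same is true of $N_n/\sqrt n$. If $q_n>1/2$, Lemma \ref{lem.mart} and $\E q_n^{Q_0}=1-q_n$ give
\[
\E q_n^{M_n-N_n}\le1+n(q_n^{-1}-1)(1-q_n)\le1+2\gamma_n^2.
\]
Hence $\Pp(N_n-M_n>y\sqrt n)\le(1+2\gamma_n^2)e^{-\gamma_ny}$. Since $\gamma_n$ is bounded away from zero, this is an exponential tail bound, uniform in $n$, for $y\ge1$. Thus all moments converge.

\emph{Part (b).} The case $\gamma=\infty$ is the reflection principle. For $\gamma<\infty$, Brownian scaling gives
\[
e^{\gamma\Ll^\gamma(1)}-1\overset d=\varrho^2:=2\mathcal E\int_0^{c\gamma^2/2}e^{2\beta(s)}ds,
\]
where $\beta$ is a standard Brownian motion independent of $\mathcal E$. Bougerol's identity \cite{Bougerol} states that $\sinh\beta(t)\overset d=\zeta\,(\int_0^te^{2\beta(s)}ds)^{1/2}$ for fixed $t$, where $\zeta$ is an independent standard normal variable. Write $\zeta=\sqrt{2\mathcal E}\cos\Theta$, with $\Theta$ an independent uniform angle. We obtain
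\[
\varrho\cos\Theta\overset d=V:=\sinh(\gamma Z/2).
\]
For constants $R>h>0$, the substitution $w=R\sin\theta$ gives
\[
\frac2\pi\int_0^{\arccos(h/R)}\frac{R\cos\theta\,d\theta}{\sqrt{R^2\cos^2\theta-h^2}}=\frac2\pi\int_0^{\sqrt{R^2-h^2}}\frac{dw}{\sqrt{R^2-h^2-w^2}}=1.
\]
Conditioning on $\varrho$, we get $\Pp(\varrho>h)=\E[\,|V|(V^2-h^2)^{-1/2};\,|V|>h\,]$. The choice $h^2=e^{\gamma y}-1$ gives the tail formula. By Tonelli's theorem,
\[
\gamma\,\E\Ll^\gamma(1)=\E\int_0^{V^2}\frac{|V|\,dy}{(1+y)\sqrt{V^2-y}}=\E\,\frac{2|V|\operatorname{arsinh}|V|}{\sqrt{1+V^2}}=\gamma\,\E\Big[Z\tanh\frac{\gamma Z}2\Big].
\]

\emph{Part (c).} Here $q_n\to1$. Taking expectations in Lemma \ref{lem.mart} and summing a geometric series gives
\[
\E q_n^{-N_n}=\big(1+c_n(1-q_n)^2/q_n\big)^n\to1.
\]
So $N_n\log q_n\to0$ in probability. Since $\gamma_n\to0$, the same holds for $\max_{i\le n}|S_i|\log q_n$. Fix $\delta>0$. By \eqref{balance}, with probability tending to one,
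\[
N^-\le N_n\le N^+,\qquad N^\pm:=\sum_{i=1}^nb_i\one\{R_i\le e^{\pm\delta}q_n^{Q_0}\}.
\]
Given $Q_0$, the variable $N^\pm$ is binomial with parameters $n$ and $c_n\min(1,e^{\pm\delta}q_n^{Q_0})$.

If $\tau_n\to\infty$, then \eqref{expo} and Chebyshev's inequality give $N^\pm/\tau_n\Rightarrow e^{\pm\delta}\mathcal E$. If $\tau_n\to\tau<\infty$, then $N^\pm$ converges in law to a Poisson variable with random mean $e^{\pm\delta}\tau\mathcal E$. That variable is geometric with mean $e^{\pm\delta}\tau$. Let $\delta\to0$.\qed

\section{The joint limit of all convoys}\label{sec.joint}
For $e\in\{0,1\}^\Z$, let $\mathfrak h_n[e]$ be the piecewise linear function that vanishes at $0$ and has increment $(x-e_i)/\sqrt n$ over $[(i-1)/n,i/n]$. Then
\[
H^n_\xi=\mathfrak h_n\big[\chi^{x-\xi/\sqrt n}\big].
\]
By Donsker's theorem, $H^n_\xi$ converges in $C(\R)$ to a Brownian motion with variance $c$ per unit time and drift $\xi$.

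\subsection{Finite-dimensional distributions}
\begin{lemma}\label{lem.stat}
Let $\gamma_n\to\gamma\in(0,\infty]$ and $\xi<\xi'$. In the stationary $(x-\xi'/\sqrt n,\,x-\xi/\sqrt n)$-queue, put
\[
(f_n,g_n,h_n)=(\mathfrak h_n[s],\mathfrak h_n[a],\mathfrak h_n[d]).
\]
This sequence is tight in $C(\R)^3$. Every subsequential limit $(f,g,h)$ satisfies $h=\Phi_\gamma(f,g)$ almost surely.
\end{lemma}
\begin{proof}
Each of $s$, $a$ and $d$ is an i.i.d.\ sequence; for $d$ this follows from Theorem \ref{thm.martin}. So we have tightness, and $f,g,h$ are Brownian motions with drifts $\xi,\xi',\xi'$. In particular, both $g-f$ and $\Delta:=h-f$ tend to $-\infty$ at a linear rate as $t\to-\infty$.

The function $g_n-f_n$ is the rescaled walk $S$, and $h_n-f_n$ is the rescaled count of unused services. For each negative integer $\sigma$, apply Lemma \ref{lem.local} to the queue started at time $n\sigma$. We obtain random variables $\rho_n^\sigma$, into which we absorb the term $-(g_n-f_n)(\sigma)$, such that for every $t>\sigma$,
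\[
(h_n-f_n)(t)-(h_n-f_n)(\sigma)-\Psi_\gamma\big(\rho^\sigma_n+A_\gamma(g_n-f_n;\sigma,t)\big)\to0\quad\text{in probability}.
\]
Pass to a further subsequence along which all the $\rho_n^\sigma$ converge in law in $[-\infty,\infty]$, jointly with $(f_n,g_n,h_n)$. Then, almost surely, for all $\sigma$ and all rational $t>\sigma$,
\[
\Delta(t)-\Delta(\sigma)=\Psi_\gamma\big(\rho^\sigma+A_\gamma(g-f;\sigma,t)\big).
\]
The left side is finite, and it tends to $+\infty$ as $\sigma\to-\infty$. Since $\Psi_\gamma(y)-y\to0$ as $y\to+\infty$, it follows that
\[
\Delta(t)-\Delta(\sigma)-\rho^\sigma-A_\gamma(g-f;\sigma,t)\to0\qquad\text{as }\sigma\to-\infty.
\]
Subtract the same statement with $t=0$. This gives $\Delta(t)=A_\gamma(g-f;-\infty,t)-A_\gamma(g-f;-\infty,0)$ for rational $t$, and hence for all $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.horizon}}
Suppose first that $\gamma>0$.

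\emph{Finite-dimensional convergence.} Let $\xi_1<\dots<\xi_k$. We argue by induction on $k$, the case $k=1$ being Donsker's theorem. Apply Theorem \ref{thm.martin} with $\lambda_j=x-\xi_j/\sqrt n$. The functions $\mathfrak h_n[s]$, $\mathfrak h_n[a^j]$ and $\mathfrak h_n[d^j]$ are jointly tight. Let $f,g^j,h^j$ be a joint subsequential limit.

By property (i) and the induction hypothesis, $(g^2,\dots,g^k)\overset d=(G^\gamma_{\xi_2},\dots,G^\gamma_{\xi_k})$, and $f$ is an independent copy of $G^\gamma_{\xi_1}$. By property (ii) and Lemma \ref{lem.stat}, $h^j=\Phi_\gamma(f,g^j)$ for each $j$. Property (iii) and Definition \ref{def.horizon} complete the induction.

\emph{Tightness.} Equip $C(\R)$ with the complete metric
\[
\mathsf d(f,g)=\sum_{T\ge1}2^{-T}\min\Big(1,\sup_{[-T,T]}|f-g|\Big).
\]
We use Chentsov's criterion \cite[Theorems 3.8.6 and 3.8.8]{EK}. On an interval $[a,b]$, it gives tightness in the Skorokhod space provided that each $(H^n_\xi)_n$ is tight and that, for large $n$ and $a\le\xi_1<\xi_2<\xi_3\le b$,
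\begin{equation}\label{chentsov}
\E\,\mathsf d(H^n_{\xi_1},H^n_{\xi_2})\le C(\xi_2-\xi_1),\qquad\E\big[\mathsf d(H^n_{\xi_1},H^n_{\xi_2})\,\mathsf d(H^n_{\xi_2},H^n_{\xi_3})\big]\le C(\xi_3-\xi_1)^2.
\end{equation}
For $r=1,2$, let $I_r=[x-\xi_{r+1}/\sqrt n,\,x-\xi_r/\sqrt n)$. Then
\[
\sup_{[-T,T]}|H^n_{\xi_{r+1}}-H^n_{\xi_r}|\le Z_r(T):=n^{-1/2}\,\#\{-nT<i\le nT:W_i\in I_r\}.
\]
We have $\E Z_1(T)=2T(\xi_2-\xi_1)$, which gives the first bound in \eqref{chentsov}. Since $\gamma>0$, \eqref{kappa} gives $\kappa(q_n)\le Cn$. Apply \eqref{pair} with $\ell=2nT$, noting that $\mu(1-\lambda)\ge c/2$ for large $n$. We obtain
\[
\E[Z_1(T)Z_2(T)]\le\frac1n\cdot\frac{(\xi_3-\xi_1)^2}n\Big(2n^2T^2+\frac{4nT\kappa(q_n)}c\Big)\le CT^2(\xi_3-\xi_1)^2.
\]
Each $Z_r(T)$ is nondecreasing in $T$, and $\sum_{T,T'}2^{-T-T'}\max(T,T')^2<\infty$. This gives the second bound in \eqref{chentsov}. As $a<b$ were arbitrary, the theorem follows for $\gamma>0$.

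\emph{The case $\gamma=0$.} Apply \eqref{var} with $|I|=|\xi|/\sqrt n$ and $\ell=O(n)$. For fixed $\xi$ and $t$, it shows that the variance of $H^n_\xi(t)-H^n_0(t)$ is $O(n^{-1/2}+\gamma_n)$. The mean is $\xi t$. On each quadrant, this difference is monotone in $\xi$ and in $t$. So it converges to $\xi t$ locally uniformly in $(\xi,t)$, in probability. Together with Donsker's theorem for $H^n_0$, this gives $H^n\Rightarrow G^0$.\qed

\subsection{Proof of Corollary \ref{cor.all}}
(a) The rescaled convoy sizes are the jumps of the nondecreasing function $\xi\mapsto H^n_\xi(1)$ on $(a,b]$. Use a Skorokhod representation in Theorem \ref{thm.horizon}. Almost surely, $a$ and $b$ are continuity points of $\xi\mapsto G^\gamma_\xi(1)$. So the ranked jumps converge coordinatewise, and the total increments over $(a,b]$ converge.

Let $Z_n(\delta)$ be the sum of those jumps that have size at most $\delta$. Let $I_n=[x-b/\sqrt n,\,x-a/\sqrt n)$. A particle $j$ that contributes to $Z_n(\delta)$ has at most $\delta\sqrt n$ members of its convoy in $(j,n]$. Hence
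\[
\E Z_n(\delta)\le\frac1{\sqrt n}\sum_{k=0}^{n-1}\int_{I_n}\Pp_{1-2y}\big(\#\C_0^k\le\delta\sqrt n\big)\,dy.
\]
Theorem \ref{thm.regimes}(a) and the reverse Fatou lemma give
\[
\limsup_n\E Z_n(\delta)\le(b-a)\int_0^1\Pp(\Ll^\gamma(t)\le\delta)\,dt.
\]
The right side tends to $0$ as $\delta\to0$, because $\Ll^\gamma(t)>0$ almost surely for $t>0$.

For all but countably many $\delta$, the variable $Z_n(\delta)$ converges almost surely to $G^\gamma_b(1)-G^\gamma_a(1)$ minus the sum of the jumps larger than $\delta$. By Fatou's lemma, the jumps of the limit therefore add up to its total increment. Scheff\'e's lemma then upgrades coordinatewise convergence to convergence in $\ell^1$.

(b) Let $\gamma^{(k)}\to\gamma$ in $[0,\infty]$. Fix a metric for weak convergence on $D(\R,C(\R))$, and a metric on the compact interval $[0,\infty]$. By Theorem \ref{thm.horizon}, we can choose $n_1<n_2<\cdots$ and $q_{n_k}$ with two properties. First, $(1-q_{n_k})\sqrt{n_k}$ is within $1/k$ of $\gamma^{(k)}$. Second, the law of $H^{n_k}$ is within $1/k$ of the law of $G^{\gamma^{(k)}}$. A second application of Theorem \ref{thm.horizon} gives $H^{n_k}\Rightarrow G^\gamma$. Hence $G^{\gamma^{(k)}}\Rightarrow G^\gamma$.\qed

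\section{The proof of Theorem \ref{thm.exact}}\label{sec.exact}
Both sides of \eqref{exact} are continuous in $q\in[0,1)$, so we may assume that $q>0$. We write the left side as the value of a linear functional on polynomials, and then identify this functional on a suitable basis.

For bounded $f$ on $\{0,1,\dots\}$, define
\[
\mathcal Df(k)=2f(k)-f(k+1)-(1-q^k)f(k-1)-zq^kf(k).
\]
The term $f(-1)$ has coefficient zero. In the $(x,x)$-queue,
\[
\E[z^{\omega_i}f(Q_i)\mid Q_{i-1}=k]=(f-c\mathcal Df)(k).
\]
By Proposition \ref{prop.palm}(b) and the Markov property,
\begin{equation}\label{transfer}
\E_u\big[z^{\#\C_0^n}\big]=\sum_{k\ge0}\pi(k)\,\big((1-c\mathcal D)^n\one\big)(k).
\end{equation}

Let $e_j(k)=q^{jk}$, so that $e_0=\one$. A direct computation gives $\mathcal De_j=(2-q^j-q^{-j})e_j+(q^{-j}-z)e_{j+1}$. Equivalently,
\begin{equation}\label{ladder}
\big((1-q^j)^2+q^j\mathcal D\big)e_j=(1-zq^j)e_{j+1}.
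\end{equation}
Write $w=e^{i\theta}$, so that $v=|1-w|^2$. The polynomials
\[
p_m(v)=\prod_{j=0}^{m-1}\big((1-q^j)^2+q^jv\big)=(w,w^{-1};q)_m,\qquad m\ge0,
\]
form a basis of the polynomials in $v$. By \eqref{ladder}, $p_m(\mathcal D)\one=(z;q)_me_m$. So \eqref{qmoments} gives
\begin{equation}\label{moments}
\sum_{k\ge0}\pi(k)\,\big(p_m(\mathcal D)\one\big)(k)=(z;q)_m(q;q)_m.
\end{equation}

We now use the Askey--Wilson integral \cite[Theorem 2.1]{AW} with one parameter equal to zero. It states that, for $|a|,|b|,|z|<1$,
\begin{equation}\label{AW}
\frac1{2\pi}\int_0^\pi\frac{(w^2,w^{-2};q)_\infty}{(aw,a/w,bw,b/w,zw,z/w;q)_\infty}\,d\theta=\frac1{(q,ab,az,bz;q)_\infty}.
\end{equation}
The ratio $|1-w^2|/|1-aw|$ is bounded uniformly in $a\in[0,1)$ and $|w|=1$. So \eqref{AW} extends to $a=1$ by dominated convergence. Define a complex measure on $(0,\pi)$ by
\[
\mathsf M_z(d\theta)=\frac{(q,q,z,zq;q)_\infty}{2\pi}\,\frac{(w^2,w^{-2};q)_\infty}{(w,1/w,qw,q/w,zw,z/w;q)_\infty}\,d\theta.
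\]
Multiplying by $p_m(v)$ replaces $(w,1/w;q)_\infty$ in the denominator by $(q^mw,q^m/w;q)_\infty$. Thus \eqref{AW}, with $a=q^m$ and $b=q$, gives
\[
\int p_m(v)\,\mathsf M_z(d\theta)=\frac{(q,q,z,zq;q)_\infty}{(q,q^{m+1},zq^m,zq;q)_\infty}=(z;q)_m(q;q)_m.
\]
This agrees with \eqref{moments} for every $m$. By linearity and \eqref{transfer},
\[
\E_u\big[z^{\#\C_0^n}\big]=\int(1-cv)^n\,\mathsf M_z(d\theta).
\]

It remains to simplify the density. Separating the first factors of the infinite products gives
\[
\frac{\mathsf M_z(d\theta)}{d\theta}=\frac1{2\pi}\cdot\frac{|1+w|^2(1-z)}{(1-zw)(1-z/w)}\cdot\frac{(q,q,zq,zq;q)_\infty\,(qw^2,qw^{-2};q)_\infty}{(qw,q/w;q)_\infty^2\,(zqw,zq/w;q)_\infty}.
\]
We have $|1+w|^2=4-v$ and $|1-w^2|^2=v(4-v)$. Moreover, for $|y|<1$,
\[
(1-yw)(1-y/w)=(1-y)^2\big(1+v\psi(y)\big).
\]
The same identity holds with $w^2$ and $v(4-v)$ in place of $w$ and $v$. So the middle factor of the density equals $(4-v)(1-z)/((1-z)^2+vz)$, and the last factor equals $\Pi(z,v)$. This proves \eqref{exact}.\qed

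\end{document}
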